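\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),leftmargin=0.8cm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\scZ}{\mathcal{Z}}
\newcommand{\scM}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\DF}{DF}

\title[K-stability via Stokes' theorem]{K-stability for K\"ahler manifolds via Stokes' theorem}
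\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dervan-Ross and Sj\"ostr\"om Dyrefelt that a compact K\"ahler manifold is K-semistable if its Mabuchi functional is bounded below, and uniformly K-stable if it is coercive. The proof starts from the first variation of the functional and treats all test-configurations at once. It uses one case of Stokes' theorem and the fact that a smooth function on a compact manifold is bounded.
\end{abstract}

\maketitle

\section{Introduction}

The Mabuchi functional of a K\"ahler class has the constant scalar curvature K\"ahler (cscK) metrics as its critical points. Since the work of Tian \cite{Tian97}, its growth along degenerations of the manifold has been a principal source of obstructions to the existence of such metrics. These obstructions are organised by the notion of K-stability, which Dervan-Ross \cite{DR} and Sj\"ostr\"om Dyrefelt \cite{SD} extended from polarised manifolds to arbitrary K\"ahler classes.

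The purpose of this note is to give a simpler proof of their main theorem, \cite[Theorem 1.1]{DR} and \cite[Theorem A]{SD}. Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$. We write $\scM$ for the Mabuchi functional and $J$ for Aubin's functional.

\begin{theorem}\label{thm1}
Let $\epsilon\geq 0$, and suppose that $\scM-\epsilon J$ is bounded below on the K\"ahler potentials of $\omega$. Then every test-configuration $(\X,\Omega)$ for $(X,[\omega])$ satisfies
$$\DF(\X,\Omega)\geq \epsilon\|(\X,\Omega)\|_m.$$
In particular $(X,[\omega])$ is K-semistable if $\scM$ is bounded below, and uniformly K-stable if $\scM$ is coercive.
\end{theorem}

The total space $\X$ may be singular and its central fibre may be non-reduced. As in \cite{DR,SD}, the theorem combines with results of Berman-Berndtsson \cite{BB} and Berman-Darvas-Lu \cite{BDL} to give the following, which contains \cite[Theorem 1.2]{DR}. Those two results play no part in the proof of Theorem \ref{thm1}.

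\begin{corollary}\label{cor}
If $[\omega]$ contains a cscK metric, then $(X,[\omega])$ is K-semistable. If in addition $\Aut(X,[\omega])$ is discrete, then $(X,[\omega])$ is uniformly K-stable, and hence K-stable.
\end{corollary}

The idea is as follows. Removing the central fibre from a test-configuration leaves $X\times\C$, which is exhausted by the products $W_\tau$ of $X$ with discs. By Stokes' theorem, the integrals over $X$ that define the derivatives of $\scM$ and $J$ are integrals over $W_\tau$. Up to a change of representative of a Chern class, these are the integrals that define the Donaldson-Futaki invariant and the minimum norm, truncated to $W_\tau$. The same case of Stokes' theorem shows that the change of representative contributes the derivative of a function which is bounded above.

\subsection*{Discussion}
Earlier proofs follow the method developed in the projective case in \cite{Tian97,PRS,Berman,BHJ}. Dervan-Ross first reduce, by perturbation and base change, to smooth K\"ahler test-configurations with reduced central fibre. They then expand $\scM$ by the Chen-Tian formula, compute the second variation of each term as a current on $\pr^1$, and control an error term from both sides.

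The closest argument to ours, and the shortest earlier one we know, is the proof of the weak form of Theorem C in \cite[Section 5]{SD}. Sj\"ostr\"om Dyrefelt observes there that an upper bound for the slope of $\scM$ is enough, so that the central fibre need not be reduced. We use this observation. Our only estimate, \eqref{eq:bound} below, is also known: it is the bound on a ratio of volume forms used in \cite{PRS} and \cite[Section 4]{DR}. To pass from such a bound to the theorem, \cite{SD} uses:
\begin{enumerate}
\item a reduction to smooth, relatively K\"ahler test-configurations that dominate $X\times\pr^1$;
\item a description of their classes by divisors in the central fibre, and the construction of rays compatible with these divisors;
\item a multivariate energy functional modelled on the Deligne pairing, together with formulae for its second variation and its slope;
\item the Chen-Tian formula, which expresses $\scM$ in terms of that functional.
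\end{enumerate}
What is new here is that Lemma \ref{lem:stokes} replaces all four steps. We differentiate only once, use only smooth forms, and never modify the test-configuration. Resolutions appear only because the invariants are defined on them.

Lemma \ref{lem:stokes} is itself a standard piece of equivariant calculus, and such calculus has been used in this subject before. Yao \cite{Yao} and Inoue \cite{Inoue} use Stokes' theorem with Hamiltonians to compute limits of other functionals along test-configurations, and Legendre \cite{Legendre} localises the Donaldson-Futaki invariant. Our formula \eqref{eq:M} can be viewed as an integrated form, over a disc, of the moment map property of scalar curvature in families, which Dervan-Hallam \cite{DH} derive using equivariant forms.

\subsection*{Outline}
Section \ref{sec:def} recalls the definitions. Section \ref{sec:prelim} contains the two lemmas we need, and Section \ref{sec:proof} proves Theorem \ref{thm1} and Corollary \ref{cor}.

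\subsection*{Notations}
With $I$ the complex structure, we set $d^cf=-\frac{1}{4\pi}df\circ I$, so that $dd^c=\frac{i}{2\pi}\partial\bar\partial$. A volume form $\nu$ on a complex manifold has Ricci form $\Ric(\nu)=-dd^c\log\nu$, which represents the first Chern class. For a K\"ahler form $\omega$ on $X$ we write $\Ric(\omega)$ for $\Ric(\omega^n)$. The scalar curvature and the slope are given by
$$S(\omega)\,\omega^n=n\Ric(\omega)\wedge\omega^{n-1},\qquad \mu=\frac{c_1(X).[\omega]^{n-1}}{[\omega]^n}.$$
The Fubini-Study form on $\pr^1$ is $\omega_{FS}$. Pullbacks by projections to $X$ and by resolutions are omitted from the notation.

\section{K-stability for K\"ahler manifolds}\label{sec:def}

The definitions in this section are those of \cite[Section 2.2]{DR}.

\begin{definition}[Test-configuration]
A \emph{test-configuration} for $(X,[\omega])$ consists of a compact normal K\"ahler space $(\X,\Omega)$ with a $\C^*$-action and a flat equivariant surjection $\pi\colon\X\to\pr^1$, subject to the following.
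\begin{enumerate}
\item The form $\Omega$ is $S^1$-invariant and its Bott-Chern class is $\C^*$-invariant.
\item Over $\pr^1\setminus\{0\}$, the family is equivariantly identified with $X\times(\pr^1\setminus\{0\})$, with trivial action on $X$.
\item Under this identification, $\Omega$ restricts to a form in $[\omega]$ on each fibre.
\end{enumerate}
\end{definition}

\begin{definition}[Donaldson-Futaki invariant and minimum norm]
Let $\Y\to\X$ be an equivariant resolution of singularities which is an isomorphism away from the central fibre. Let $\scZ$ be a smooth resolution of indeterminacy of the natural bimeromorphic map $X\times\pr^1\dashrightarrow\X$. Then
\begin{align*}
\DF(\X,\Omega)&=\frac{n\mu}{n+1}[\Omega]^{n+1}-\big(c_1(\Y)-\pi^*c_1(\pr^1)\big).[\Omega]^n &&\text{on }\Y,\\
\|(\X,\Omega)\|_m&=[\Omega].[\omega]^n-\frac{[\Omega]^{n+1}}{n+1}&&\text{on }\scZ.
\end{align*}
\end{definition}

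Our argument applies to any choice of $\Y$ and $\scZ$. The pullback of $\Omega$ to either is a smooth closed $(1,1)$-form, which may degenerate along the central fibre.

\begin{definition}[K-stability]
The pair $(X,[\omega])$ is
\begin{enumerate}
\item \emph{K-semistable} if $\DF\geq0$ on all test-configurations;
\item \emph{K-stable} if $\DF>0$ on all test-configurations of positive minimum norm;
\item \emph{uniformly K-stable} if, for some $\epsilon>0$, we have $\DF\geq\epsilon\|\cdot\|_m$ on all test-configurations.
\end{enumerate}
\end{definition}

\section{Preliminaries on functionals and Hamiltonians}\label{sec:prelim}

\begin{definition}[Mabuchi and $J$-functionals]\cite{Mabuchi,TianBook}
The functionals $\scM$ and $J$ vanish at $0$ and satisfy
\begin{equation}\label{eq:def}
\frac{d}{d\tau}\scM(\varphi_\tau)=\int_X\dot\varphi_\tau\big(n\mu-S(\omega_\tau)\big)\omega_\tau^n,
\qquad
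\frac{d}{d\tau}J(\varphi_\tau)=\int_X\dot\varphi_\tau(\omega^n-\omega_\tau^n)
\end{equation}
along every smooth path of K\"ahler forms $\omega_\tau=\omega+dd^c\varphi_\tau$. We call $\scM$ \emph{coercive} if $\scM-\epsilon J$ is bounded below for some $\epsilon>0$.
\end{definition}

Explicitly, $J(\varphi)=\int_X\varphi\,\omega^n-\frac1{n+1}\sum_{j=0}^n\int_X\varphi\,\omega^j\wedge(\omega+dd^c\varphi)^{n-j}$. Using $i\partial\bar\partial$ in place of $dd^c$, as in \cite{DR}, rescales $\scM$ and $J$ by the same positive constant.

Let $W=X\times\C$, with coordinate $w=re^{i\vartheta}$ on $\C$, and let $S^1$ act by rotating $w$. For $\tau\in\R$ put
$$W_\tau=X\times\{|w|^2\leq e^\tau\}.$$
Given a form or function $\Theta$ on $W$, we write $\Theta_\tau$ for its restriction to $X\times\{e^{\tau/2}\}\cong X$. We use the vector fields
$$\eta=\tfrac12 r\partial_r,\qquad \xi=2\pi\partial_\vartheta=4\pi I\eta.$$
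Both are smooth on $W$ and vanish along $X\times\{0\}$. The flow of $\eta$ multiplies $w$ by $e^{\tau/2}$, so $\frac{d}{d\tau}\Theta_\tau=(L_\eta\Theta)_\tau$. For functions we write $\dot f=\eta f$.

By an \emph{invariant form} we mean a smooth, closed, real, $S^1$-invariant $(1,1)$-form $\Theta$ on $W$. By Cartan's formula $\iota_\xi\Theta$ is then closed. It vanishes along the deformation retract $X\times\{0\}$, so there is a unique smooth function $a$ on $W$ with
$$\iota_\xi\Theta=-da,\qquad a|_{X\times\{0\}}=0.$$
We call $a$ the \emph{Hamiltonian} of $\Theta$. It is $S^1$-invariant, since $\xi a=-\Theta(\xi,\xi)=0$. It depends linearly on $\Theta$, and it is zero when $\Theta$ is pulled back from $X$.

\begin{lemma}\label{lem:ham}\leavevmode
\begin{enumerate}
\item If $\Theta$ has Hamiltonian $a$, then $\frac{d}{d\tau}\Theta_\tau=dd^ca_\tau$.
\item If $f$ is a smooth $S^1$-invariant function on $W$, then $dd^cf$ has Hamiltonian $\dot f$.
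\end{enumerate}
\end{lemma}

\begin{proof}
As $\Theta$ has type $(1,1)$, we have $\Theta(\eta,\cdot)=\frac1{4\pi}\Theta(\xi,I\,\cdot)=d^ca$. Hence $L_\eta\Theta=dd^ca$, which gives (i). For (ii), $L_\xi d^cf=0$ and $d^cf(\xi)=df(\eta)$, so $\iota_\xi dd^cf=-d\dot f$. Finally $\dot f$ vanishes on $X\times\{0\}$.
\end{proof}

\begin{lemma}\label{lem:stokes}
If $\Theta$ and $\Psi$ are invariant forms with Hamiltonians $a$ and $b$, then
$$\int_{W_\tau}\Theta\wedge\Psi^n=\int_X\big(a_\tau\Psi_\tau^n+n\,b_\tau\Theta_\tau\wedge\Psi_\tau^{n-1}\big).$$
\end{lemma}

\begin{proof}
Set $\beta=a\Psi^n+nb\,\Theta\wedge\Psi^{n-1}$, so that $\iota_\xi(\Theta\wedge\Psi^n)=-d\beta$. Since $\Theta\wedge\Psi^n$ has top degree, it equals $d\beta\wedge\frac{d\vartheta}{2\pi}$ where $w\neq0$. Integrating out $\vartheta$ and applying Stokes' theorem gives
$$\int_{W_\tau}\Theta\wedge\Psi^n=\int_{X\times[0,e^{\tau/2}]}d\beta=\int_X\beta_\tau,$$
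because $\beta$ vanishes along $X\times\{0\}$.
\end{proof}

\section{The Mabuchi functional along a test-configuration}\label{sec:proof}

Fix a test-configuration $(\X,\Omega)$, and let $t$ be the coordinate on $\pr^1$. Setting $w=1/t$ identifies the complement of the central fibre, in $\X$ or in $\Y$, with $W$. Then $\Omega$ is an invariant form on $W$, and we let $h$ be its Hamiltonian.

The forms $\omega_\tau:=\Omega_\tau$ are K\"ahler and lie in $[\omega]$. Choose $\varphi_0$ with $\omega_0=\omega+dd^c\varphi_0$, and put
$$\varphi_\tau=\varphi_0+\int_0^\tau h_s\,ds.$$
Then $\dot\varphi_\tau=h_\tau$, and $\omega_\tau=\omega+dd^c\varphi_\tau$ by Lemma \ref{lem:ham}(i).

On $W$ the form $\Omega^n\wedge\pi^*\omega_{FS}$ is a volume form. As in \cite{DR}, it defines a relative Ricci form
$$\Rel(\Omega)=\Ric(\Omega^n\wedge\pi^*\omega_{FS})-\pi^*\Ric(\omega_{FS}),$$
which we consider only on $W$.

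\begin{proposition}\label{prop:der}
For every $\tau\in\R$ and every smooth $S^1$-invariant function $u$ on $W$,
\begin{align}
\frac{d}{d\tau}J(\varphi_\tau)&=\int_{W_\tau}\Big(\Omega\wedge\omega^n-\frac{\Omega^{n+1}}{n+1}\Big),\label{eq:J}\\
\frac{d}{d\tau}\scM(\varphi_\tau)&=\int_{W_\tau}\Big(\frac{n\mu}{n+1}\Omega^{n+1}-\Rel(\Omega)\wedge\Omega^n\Big),\label{eq:M}\\
\frac{d}{d\tau}\int_Xu_\tau\,\omega_\tau^n&=\int_{W_\tau}dd^cu\wedge\Omega^n.\label{eq:u}
\end{align}
\end{proposition}

\begin{proof}
Define $v$ on $W$ by $\Omega^n\wedge\pi^*\omega_{FS}=e^v\,\omega^n\wedge\pi^*\omega_{FS}$. Then $\omega_\tau^n=e^{v_\tau}\omega^n$ and $\Rel(\Omega)=\Ric(\omega)-dd^cv$. So $\Rel(\Omega)_\tau=\Ric(\omega_\tau)$, and $\Rel(\Omega)$ has Hamiltonian $-\dot v$ by Lemma \ref{lem:ham}(ii). Now Lemma \ref{lem:stokes} gives
\begin{align*}
\int_{W_\tau}\Omega\wedge\omega^n&=\int_Xh_\tau\,\omega^n,\\
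\int_{W_\tau}\Omega\wedge\Omega^n&=(n+1)\int_Xh_\tau\,\omega_\tau^n,\\
\int_{W_\tau}\Rel(\Omega)\wedge\Omega^n&=\int_X\big(-\dot v_\tau+h_\tau S(\omega_\tau)\big)\omega_\tau^n,\\
\int_{W_\tau}dd^cu\wedge\Omega^n&=\int_X\big(\dot u_\tau\,\omega_\tau^n+n\,h_\tau\,dd^cu_\tau\wedge\omega_\tau^{n-1}\big).
\end{align*}
In the third line, $\int_X\dot v_\tau\,\omega_\tau^n=\frac{d}{d\tau}\int_X\omega_\tau^n=0$. The first three lines and \eqref{eq:def} therefore give \eqref{eq:J} and \eqref{eq:M}. The last line gives \eqref{eq:u} on integrating by parts, since $\frac{d}{d\tau}\omega_\tau=dd^ch_\tau$.
\end{proof}

\subsection{A Kempf-Ness inequality}

It remains to let $\tau$ tend to infinity.

\begin{theorem}\label{thm:slope}
For every test-configuration $(\X,\Omega)$,
$$\lim_{\tau\to\infty}\frac{J(\varphi_\tau)}{\tau}=\|(\X,\Omega)\|_m
\qquad\text{and}\qquad
\limsup_{\tau\to\infty}\frac{\scM(\varphi_\tau)}{\tau}\leq\DF(\X,\Omega).$$
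\end{theorem}

\begin{proof}
The sets $W_\tau$ increase to $W$, which agrees with each of the compact manifolds $\Y$ and $\scZ$ up to sets of measure zero. The integrand in \eqref{eq:J} is smooth on $\scZ$, so $\frac{d}{d\tau}J(\varphi_\tau)\to\|(\X,\Omega)\|_m$ by dominated convergence. This proves the first claim.

For the second, choose any smooth $S^1$-invariant volume form $\nu$ on $\Y$. The form $\rho=\Ric(\nu)-\pi^*\Ric(\omega_{FS})$ is smooth on $\Y$ and represents $c_1(\Y)-\pi^*c_1(\pr^1)$. The ratio $\Omega^n\wedge\pi^*\omega_{FS}/\nu$ is a smooth function on the compact manifold $\Y$, and is positive on $W$. Hence there is a constant $C$ with
\begin{equation}\label{eq:bound}
u:=\log\frac{\Omega^n\wedge\pi^*\omega_{FS}}{\nu}\leq C\quad\text{on }W.
\end{equation}
Since $\Rel(\Omega)=\rho-dd^cu$ on $W$, subtracting \eqref{eq:u} from \eqref{eq:M} yields
$$\frac{d}{d\tau}\Big(\scM(\varphi_\tau)-\int_Xu_\tau\,\omega_\tau^n\Big)=\int_{W_\tau}\Big(\frac{n\mu}{n+1}\Omega^{n+1}-\rho\wedge\Omega^n\Big).$$
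This integrand is smooth on $\Y$, so the right hand side tends to $\DF(\X,\Omega)$. Thus
$$\scM(\varphi_\tau)=\tau\DF(\X,\Omega)+o(\tau)+\int_Xu_\tau\,\omega_\tau^n,$$
and the last term is at most $C[\omega]^n$ by \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By hypothesis there is a constant $A$ such that $\scM(\varphi_\tau)\geq\epsilon J(\varphi_\tau)-A$ for all $\tau$. Divide by $\tau>0$, let $\tau\to\infty$ and apply Theorem \ref{thm:slope}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite{BB}, a cscK metric minimises $\scM$ in its K\"ahler class, so Theorem \ref{thm1} applies with $\epsilon=0$. By \cite[Theorem 1.5]{BDL}, if $[\omega]$ contains a cscK metric and the identity component $\Aut_0(X)$ is trivial, then $\scM$ is coercive. The group $\Aut_0(X)$ preserves $[\omega]$, so it is trivial when $\Aut(X,[\omega])$ is discrete. In that case Theorem \ref{thm1} applies with some $\epsilon>0$.
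\end{proof}

\begin{remark}
The only positivity of $\Omega$ that we used is positivity along the fibres over $\pr^1\setminus\{0\}$. This is why no perturbation is needed after passing to a resolution.
\end{remark}

\begin{remark}
The same proof gives the sharper bound by the non-Archimedean Mabuchi functional of \cite{BHJ,SD}. Let $\Y_0$ be the central fibre of $\Y$, let $D=\Y_0-\Y_{0,\mathrm{red}}$, and let $\sigma$ be the canonical section of $\mathcal O(D)$. Choose a smooth hermitian metric for which $|\sigma|$ is $S^1$-invariant. Locally $\pi=\prod f_j^{b_j}$, so $d\pi$ is divisible by $\prod f_j^{b_j-1}$. Hence $u-\log|\sigma|^2$ is still bounded above. Using it in place of $u$ adds the curvature of $\mathcal O(D)$ to $\rho$. Theorems \ref{thm:slope} and \ref{thm1} therefore hold with $\DF(\X,\Omega)-[D].[\Omega]^n$ in place of $\DF(\X,\Omega)$.
\end{remark}

\end{document}
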